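\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\rr{\mathbb{R}}
\def\sph{\mathbb{S}}
\def\p{\partial}
\def\n{\nabla}
\def\De{\Delta}
\def\vp{\varphi}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\begin{document}

\title[Type-II stable surfaces are disks]{Stable surfaces for the second type partitioning problem in mean convex domains are disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topology of stable surfaces for the type-II partitioning problem, in which area is minimized with prescribed wetting area. In a strictly mean convex domain of $\rr^3$, and in a mean convex domain of $\sph^3$, every type-II stable immersed surface is a disk, whatever its contact angle. In a weakly mean convex domain of $\rr^3$ the only other possibility is an annulus of revolution, and such annuli occur. We also prove Morse index estimates which are positive for every topological type except the disk, and sharp bounds for the boundary length and the area of stable surfaces.
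\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $B$ be a domain with smooth boundary, and consider the surfaces which cut $B$ into two parts. There are two classical ways to ask for a cut of least area.

\smallskip
\noindent{\bf Type-I partitioning problem.} Prescribe the volume of one of the parts.

\smallskip
\noindent{\bf Type-II partitioning problem.} Prescribe the wetting area of one of the parts, that is, the area of its trace on $\p B$.

\smallskip
For a round ball both problems were solved by Burago--Maz'ya \cite{BM} and Bokowski--Sperner \cite{BS}. The stable critical points in a ball are known too. For type I they were classified by Ros--Vergasta \cite{RV}, Nunes \cite{Nu} and Wang--Xia \cite{WX}. For type II the critical points are the minimal surfaces meeting $\p B$ at a constant angle $\theta\in(0,\pi)$, and Guo--Xia \cite{GX} proved that the stable ones are totally geodesic.

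In a domain without symmetry no explicit list can be expected, and the basic question is which topological types occur. For type I this question goes back to \cite{RV}, and Ros \cite{Ros1} asked whether the solutions in a strictly convex body of $\rr^3$ are disks. For type II it was taken up by Guo--Xia. Write $g$ for the genus, $r$ for the number of boundary components and $\Ind(M)$ for the Morse index under wetting-area-preserving variations. They obtained restrictions on $(g,r)$ in convex domains by balancing conformal maps. In mean convex domains they proved \cite[Corollaries 1.2 and 1.3]{GX}
\begin{equation}\label{old}
\Ind(M)\ge \frac{2g+r-4}{3}\ \hbox{ in }\rr^3,\qquad \Ind(M)\ge \frac{2g+r-5}{4}\ \hbox{ in }\sph^3 .
\end{equation}
For stable surfaces, \eqref{old} leaves six topological types in $\rr^3$ and nine in $\sph^3$.

Further topological bounds for capillary surfaces of low index are due to Longa \cite{Lo} and Hong--Saturnino \cite{HS}, and the effect of the constraint on the index was analyzed by Tran--Zhou \cite{TZ}. Recently Eichmair--Koerber \cite{EK}, who call type-II stability weak stability, treated contact angles close to $0$ or $\pi$. They showed that in this regime the embedded stable surfaces in a compact strictly mean convex domain of $\rr^3$ are close to small round disks.

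Our main result answers the question for every contact angle. It requires neither convexity nor embeddedness. All surfaces in this paper are compact, connected and orientable, with non-empty boundary, and $H^{\p B}$ denotes the mean curvature of $\p B$, equal to $2$ for the unit ball of $\rr^3$.

\begin{theorem}\label{thm-disk}
Let $x:M\to B$ be a type-II stable stationary immersed surface. Assume one of the following:
\begin{itemize}
\item[(i)] $B\subset\rr^3$, $H^{\p B}\ge0$ along $\p M$, and $H^{\p B}>0$ at some point of $\p M$;
\item[(ii)] $B\subset\sph^3$ and $H^{\p B}\ge 0$ along $\p M$.
\end{itemize}
Then $M$ is a disk.
\end{theorem}

Each component of a smooth minimizer is type-II stable. So the type-II counterpart of Ros's question has a positive answer, even for mean convex domains.

\begin{corollary}\label{cor-min}
Let $B\subset \rr^3$ be a compact strictly mean convex domain. Then every component of a smooth solution of the type-II partitioning problem, transversal to $\p B$, is a disk.
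\end{corollary}

The strict inequality in (i) cannot be dropped, and we can say what happens without it.

\begin{theorem}\label{thm-ann}
Let $x:M\to B\subset\rr^3$ be a type-II stable stationary immersed surface with $H^{\p B}\ge 0$ along $\p M$. If $M$ is not a disk, then $H^{\p B}\equiv0$ along $\p M$, and $x$ embeds $M$ as the region between two coaxial circles in a catenoid or in a plane. There are smooth convex bodies containing type-II stable catenoidal annuli.
\end{theorem}

We next turn to unstable surfaces. The following theorem removes the additive loss in \eqref{old}.

\begin{theorem}\label{thm-index}
Let $x:M\to B$ be a type-II stationary immersed surface. Under assumption {\rm (i)}, respectively {\rm (ii)}, of Theorem \ref{thm-disk},
$$\Ind(M)\ge\frac{2g+r-1}{3},\qquad\hbox{respectively}\qquad \Ind(M)\ge\frac{2g+r-1}{4}.$$
\end{theorem}

In $\rr^3$ there is a second estimate, in which each boundary curve counts at least as much as a handle. Here $\lceil t\rceil$ is the least integer not smaller than $t$.

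\begin{theorem}\label{thm-length}
Let $x:M\to B\subset\rr^3$ be a type-II stationary immersed surface with contact angle $\theta$ and boundary components $\Gamma_1,\dots,\Gamma_r$. If $H^{\p B}>0$ along $\p M$, then
$$3\Ind(M)\ge 2g-5+2\sum_{j=1}^r\left\lceil\frac{1}{2\pi\sin\theta}\int_{\Gamma_j}H^{\p B}\,ds\right\rceil .$$
\end{theorem}

\begin{corollary}\label{cor-size}
Let $x:M\to B\subset\rr^3$ be a type-II stable stationary immersed surface with $H^{\p B}>0$ along $\p M$. Then
$$\int_{\p M}H^{\p B}\,ds\le 4\pi\sin\theta .$$
If $H^{\p B}\ge2$, then $|\p M|\le 2\pi\sin\theta$ and $|M|\le\pi\sin^2\theta$. All three inequalities are equalities for the flat disks in the unit ball.
\end{corollary}

Our test functions are coordinates of vector fields on $M$, following Ros \cite{Ros2,Ros3}, Savo \cite{Sa} and Ambrozio--Carlotto--Sharp \cite{ACS}. The proof of \eqref{old} uses the $2g+r-1$ independent harmonic fields tangent to $\p M$. In $\rr^3$ the wetting constraint imposes three linear conditions on them, and this causes the loss. We recover these three dimensions by allowing the conormal component of the field to be a linear function $\<x,a\>$ of the position. The second variation then acquires a boundary term with no sign. However, for a field satisfying the wetting constraint, this term is exactly $-2\int_M|\n\<x,a\>|^2$. In $\sph^3$ four dimensions must be recovered. The last one is supplied by the position vector, whose second variation is negative by the Gauss--Bonnet formula when $M$ is not a disk.

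Enlarging the space of harmonic forms beyond cohomology is an idea that Chodosh--M\'aximo \cite{CM} and Chodosh--Gianocca \cite{CG} used for complete minimal hypersurfaces, where the additional forms come from the ends. Our argument is two-dimensional and uses the specific form of the wetting constraint. It does not settle the type-I question, and we do not discuss existence or regularity of minimizers.

In Section \ref{sec2} we fix notation and recall the second variation. In Section \ref{sec3} we construct the test functions, first in $\rr^3$ and then in $\sph^3$. Theorems \ref{thm-disk} and \ref{thm-ann} are proved in Section \ref{sec4}. Theorems \ref{thm-index} and \ref{thm-length} and Corollary \ref{cor-size} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $\bar M\subset\rr^d$ be either $\rr^3$, with $d=3$ and $\ep=0$, or the unit sphere $\sph^3$, with $d=4$ and $\ep=1$. Let $B\subset \bar M$ be a domain with smooth boundary and outward unit normal $\bar N$. Let $x:M\to B$ be an immersion, smooth up to the boundary, with $x(\p M)\subset\p B$ and unit normal $\nu$.

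We write $D$ for the derivative in $\rr^d$, and $\n$, $\De$, $K$ for the connection, the Laplacian and the Gauss curvature of $M$. The second fundamental forms are $h(X,Y)=\<D_X\nu,Y\>$ and $h^{\p B}(X,Y)=\<D_X\bar N,Y\>$, and $H^{\p B}$ is the trace of $h^{\p B}$. Along $\p M$, let $\mu$ be the outward unit conormal, $\tau$ a unit tangent, and $\bar\nu$ a unit normal of $\p M$ in $\p B$. For a function on $\p M$, a prime denotes its derivative in the direction $\tau$. The geodesic curvature $\kappa$ is defined by
$$\n_\tau\mu=\kappa\tau,\qquad \n_\tau\tau=-\kappa\mu .$$
We omit the elements of area and length from integrals.

The immersion is {\it type-II stationary} if it is minimal and
\begin{equation}\label{angle}
\bar N=\sin\theta\,\mu-\cos\theta\,\nu\quad\hbox{along }\p M
\end{equation}
for a constant $\theta\in(0,\pi)$. We assume this from now on. Then
\begin{equation}\label{gauss}
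\De x=-2\ep x,\qquad K=\ep-\tfrac12|h|^2,\qquad |h(X,\cdot)|^2=\tfrac12|h|^2|X|^2 .
\end{equation}
By \cite[Propositions 2.1 and 2.2]{GX} (see also \cite{RS}), the normal speeds of wetting-area-preserving variations form the space
$$\cF=\Big\{\vp\in C^\infty(M):\int_{\p M}\vp=0\Big\},$$
and the second variation of area is $Q(\vp,\vp)$, where
\begin{gather*}
Q(\vp,\psi)=\int_M\big(\<\n\vp,\n\psi\>-(|h|^2+2\ep)\vp\psi\big)-\int_{\p M}q\,\vp\psi,\\
q=\frac{1}{\sin\theta}h^{\p B}(\bar\nu,\bar\nu)+\cot\theta\,h(\mu,\mu).
\end{gather*}
Differentiating \eqref{angle} gives $h^{\p B}(\tau,\tau)=\kappa\sin\theta+\cos\theta\,h(\mu,\mu)$. Hence
\begin{equation}\label{q}
q=\eta-\kappa,\qquad\hbox{where }\ \eta:=\frac{H^{\p B}}{\sin\theta}.
\end{equation}
The Jacobi operator is $J=\De+|h|^2+2\ep$.

\begin{defi}
The Morse index $\Ind(M)$ is the largest dimension of a subspace of $\cF$ on which $Q$ is negative definite. The surface is {\it type-II stable} if $\Ind(M)=0$.
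\end{defi}

For maps $u,v:M\to\rr^d$ we put $Q(u,v)=\sum_{i=1}^dQ(u_i,v_i)$, and we let $J$ act on each coordinate.

\begin{prop}\label{prop-count}
Let $V\subset\cF^d$ be a subspace on which $Q(u,u)\le0$. If $\dim V>d\cdot\Ind(M)$, then there are $u\in V\setminus\{0\}$ and a constant vector $v\in\rr^d$ such that
$$Q(u,u)=0,\qquad Ju=0\ \hbox{ in }M,\qquad D_\mu u-qu=v\ \hbox{ on }\p M .$$
\end{prop}

\begin{proof}
Let $S\subset\cF$ be a subspace of dimension $\Ind(M)$ on which $Q$ is negative definite, and let $S^\perp$ be its $Q$-orthogonal complement in $\cF$. Then $\cF=S\oplus S^\perp$, and $Q\ge0$ on $S^\perp$ by maximality. Counting dimensions, we find $u\in V\setminus\{0\}$ with all coordinates in $S^\perp$. Since $\sum_i Q(u_i,u_i)\le0$, each $Q(u_i,u_i)$ vanishes. By the Cauchy--Schwarz inequality, $Q(u_i,\cdot)$ vanishes on $S^\perp$, hence on $\cF$. So $Q(u_i,\vp)=v_i\int_{\p M}\vp$ for some constant $v_i$ and all $\vp\in C^\infty(M)$. Integration by parts gives the two equations.
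\end{proof}

For a tangent vector field $\xi$ on $M$ we always write
$$\xi=\alpha\mu+\beta\tau\quad\hbox{along }\p M .$$
We call $\xi$ {\it closed} if $\n\xi$ is symmetric, and {\it harmonic} if moreover $\dv\xi=0$. Let $\cH$ be the space of harmonic fields with $\alpha=0$. We use three standard facts.
\begin{itemize}
\item[(H1)] $\dim\cH=b_1:=2g+r-1$, and $\cH$ is $L^2$-orthogonal to all gradients. This is Hodge theory for manifolds with boundary \cite{Sc}.
\item[(H2)] Every $\alpha\in C^\infty(\p M)$ with $\int_{\p M}\alpha=0$ is the conormal component of a harmonic field, unique up to $\cH$. One takes the gradient of a solution of the Neumann problem.
\item[(H3)] A harmonic field which vanishes on an arc of $\p M$ is zero. Indeed, it is dual to the real part of a holomorphic $1$-form.
\end{itemize}
Note that $b_1=0$ exactly when $M$ is a disk.

Finally, let $E\subset\rr^d$ be the linear span of $x(M)$, and put $x_a=\<x,a\>$ for $a\in E$. Tangent vector fields take values in $E$, and $x_a\equiv0$ only for $a=0$. Working with $E$ in place of $\rr^d$ allows us to include the totally geodesic case.

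\section{Test functions for the wetting constraint}\label{sec3}

We start from an identity in which no boundary condition is imposed. For fields in $\cH$ it is the formula used in \cite{Ros3,ACS,GX}.

\begin{prop}\label{prop-id}
Let $\xi$ be a closed field on $M$, regarded as a map into $\rr^d$. Then
\begin{equation}\label{id}
Q(\xi,\xi)=\int_M\big((\dv\xi)^2-2\ep|\xi|^2\big)+\int_{\p M}\big(2\alpha'\beta-\eta|\xi|^2\big).
\end{equation}
\end{prop}

\begin{proof}
We have $D_X\xi=\n_X\xi-h(X,\xi)\nu-\ep\<X,\xi\>x$. By \eqref{gauss},
$$|D\xi|^2-(|h|^2+2\ep)|\xi|^2=|\n\xi|^2+K|\xi|^2-2\ep|\xi|^2 .$$
Since $\n\xi$ is symmetric, the Ricci identity gives
$$|\n\xi|^2+K|\xi|^2=(\dv\xi)^2+\dv\big(\n_\xi\xi-(\dv\xi)\xi\big).$$
Along $\p M$ we have
\begin{equation}\label{tan}
\n_\tau\xi=(\alpha'-\kappa\beta)\mu+(\beta'+\kappa\alpha)\tau .
\end{equation}
Therefore
$$\<\n_\xi\xi-(\dv\xi)\xi,\mu\>=\beta\<\n_\tau\xi,\mu\>-\alpha\<\n_\tau\xi,\tau\>=\alpha'\beta-\alpha\beta'-\kappa|\xi|^2 .$$
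Now apply the divergence theorem, and use \eqref{q} together with $\int_{\p M}\alpha\beta'=-\int_{\p M}\alpha'\beta$.
\end{proof}

\subsection{The Euclidean case}\

We place the origin so that $\int_{\p M}x=0$. Then, for $a\in E$,
\begin{equation}\label{nondeg}
\n x_a\equiv0\quad\hbox{implies}\quad a=0 .
\end{equation}

\begin{prop}\label{prop-R}
Let $\bar M=\rr^3$. Let $V$ be the space of harmonic fields $\xi$ such that
$$\int_{\p M}\xi=0\qquad\hbox{and}\qquad\alpha=x_a\ \hbox{ on $\p M$, for some }a\in E .$$
Then $V\subset\cF^3$, $\dim V\ge b_1$, and for $\xi\in V$,
\begin{equation}\label{key-R}
Q(\xi,\xi)=-2\int_M|\n x_a|^2-\int_{\p M}\eta|\xi|^2 .
\end{equation}
\end{prop}

\begin{proof}
The function $x_a$ is harmonic, so the map $a\mapsto x_a|_{\p M}$ is injective on $E$. Its values have zero integral. By (H1) and (H2), the harmonic fields with $\alpha=x_a$ for some $a\in E$ form a space of dimension $b_1+\dim E$. The vector $\int_{\p M}\xi$ lies in $E$, and so $\dim V\ge b_1$.

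Let $\xi\in V$. We have $\<\tau,a\>=\alpha'$ and $\<\mu,a\>=\p_\mu x_a$. Taking the inner product of the constraint with $a$, we get
$$0=\int_{\p M}\<\xi,a\>=\int_{\p M}x_a\,\p_\mu x_a+\int_{\p M}\alpha'\beta=\int_M|\n x_a|^2+\int_{\p M}\alpha'\beta .$$
Inserting this in \eqref{id} gives \eqref{key-R}.
\end{proof}

\subsection{The spherical case}\

Here the coordinate functions satisfy $\De x_a=-2x_a$. The Dirichlet integral is thus replaced by the indefinite form
$$P(f_1,f_2)=\int_M\big(\<\n f_1,\n f_2\>-2f_1f_2\big).$$
Each Neumann eigenvalue in $[0,2]$ will cost one linear condition. For a positive eigenvalue we compensate by adding the gradient of the eigenfunction to the test space. For the eigenvalue $0$ we add the position vector.

\begin{prop}\label{prop-S}
Let $\bar M=\sph^3$. Assume that $\eta\ge0$ and that $M$ is not a disk. Then there is a subspace $V\subset\cF^4$ with $\dim V\ge b_1$ on which $Q(u,u)\le0$, and in which only $u=0$ satisfies both $Q(u,u)=0$ and $Ju=0$.
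\end{prop}

\begin{proof}
{\bf Step 1.} We define $V$. Let $\cN_-$ be the span of the Neumann eigenfunctions of $-\De$ with eigenvalue less than $2$, including the constants. Let $\cN_0$ be the Neumann eigenspace for the eigenvalue $2$, possibly trivial. Put $\cN=\cN_-\oplus\cN_0$ and $m=\dim\cN$. If $f$ is $L^2$-orthogonal to $\cN_-$, then $P(f,f)\ge0$, with equality only for $f\in\cN_0$.

Suppose that $a\in E$ satisfies $\int_{\p M}x_a\psi=0$ for all $\psi\in\cN_0$. By the Fredholm alternative there is a unique smooth function $f_a$, depending linearly on $a$, with
$$\De f_a+2f_a=0\ \hbox{ in }M,\qquad\p_\mu f_a=x_a\ \hbox{ on }\p M,\qquad f_a\perp\cN_0 .$$
Let $\mathcal A$ be the space of such $a$ for which, in addition, $f_a-x_a\perp\cN_-$. Then $\dim\mathcal A\ge\dim E-m$. Let $W$ be the space of the maps
\begin{equation}\label{u}
u=\xi+c\,x,\qquad\xi=\omega+\n f_a+\n\psi,
\end{equation}
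where $\omega\in\cH$, $a\in\mathcal A$, $c\in\rr$, and $\psi\in\cN$ has $\int_M\psi=0$. The field $\xi$ is closed and has $\alpha=x_a$.

The parameters in \eqref{u} are determined by $u$. Indeed, suppose $u=0$. Then $c=0$ and $\xi=0$, so $x_a=0$ on $\p M$ and $f_a=0$. Hence $x_a\perp\cN_-$ and $P(x_a,x_a)=\int_{\p M}x_a\p_\mu x_a=0$, which gives $x_a\in\cN_0$. So $x_a$ and $\p_\mu x_a$ both vanish on $\p M$. By unique continuation $x_a\equiv0$, that is, $a=0$. Then $\omega=0$ and $\psi=0$ by (H1). It follows that
$$\dim W\ge b_1+(\dim E-m)+1+(m-1)=b_1+\dim E .$$
The maps in $W$ take values in $E$. Therefore $V=\{u\in W:\int_{\p M}u=0\}$ has dimension at least $b_1$.

\smallskip
{\bf Step 2.} We compute $Q$ on $V$. Since $Jx=|h|^2x$ and $D_\mu x=\mu$, integration by parts gives
\begin{equation}\label{cross}
Q(x,\xi)=\int_{\p M}\alpha=\int_{\p M}x_a,\qquad Q(x,x)=-\int_M|h|^2-\int_{\p M}q .
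\end{equation}
As $M$ is not a disk, $\chi(M)\le0$. By \eqref{gauss}, \eqref{q} and the Gauss--Bonnet formula,
\begin{equation}\label{Qx}
Q(x,x)=2\pi\chi(M)-|M|-\frac12\int_M|h|^2-\int_{\p M}\eta<0 .
\end{equation}
The constraint $\int_{\p M}\<u,a\>=0$ reads
\begin{equation}\label{con-S}
\int_{\p M}\alpha'\beta=-P(x_a,x_a)-c\int_{\p M}x_a .
\end{equation}
Next, $\p_\mu\psi=0$ gives
$$\int_M\big(\De f_a\,\De\psi-2\<\n f_a,\n\psi\>\big)=\int_M(\De f_a+2f_a)\De\psi=0 .$$
Together with (H1), this yields
\begin{equation}\label{bulk}
\int_M\big((\dv\xi)^2-2|\xi|^2\big)=-2\int_M|\omega|^2-2P(f_a,f_a)+\int_M\big((\De\psi)^2-2|\n\psi|^2\big).
\end{equation}
Finally, $P(f_a,x_a)=\int_{\p M}x_a\p_\mu f_a=\int_{\p M}x_a^2$, and so
\begin{equation}\label{square}
P(f_a,f_a)+P(x_a,x_a)=P(f_a-x_a,f_a-x_a)+2\int_{\p M}x_a^2 .
\end{equation}
We expand $Q(u,u)=Q(\xi,\xi)+2cQ(x,\xi)+c^2Q(x,x)$ and use \eqref{id}. The terms $c\int_{\p M}x_a$ from \eqref{cross} and \eqref{con-S} cancel. By \eqref{bulk} and \eqref{square},
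\begin{equation}\label{key-S}
\begin{split}
Q(u,u)={}&c^2Q(x,x)-2\int_M|\omega|^2+\int_M\big((\De\psi)^2-2|\n\psi|^2\big)\\
&-2P(f_a-x_a,f_a-x_a)-4\int_{\p M}x_a^2-\int_{\p M}\eta|\xi|^2 .
\end{split}
\end{equation}
All six terms are non-positive. For the first this is \eqref{Qx}. For the third it holds because the eigenvalues occurring in $\psi$ lie in $(0,2]$. For the fourth it holds because $f_a-x_a\perp\cN_-$.

\smallskip
{\bf Step 3.} Suppose that $u\in V$ satisfies $Q(u,u)=0$ and $Ju=0$. By \eqref{key-S} we have $c=0$, $\omega=0$, and $x_a=0$ on $\p M$. So $u=\n f$, where $f=f_a+\psi$ has $\p_\mu f=0$. Applying $\De$ to the identity $\<u,x\>=0$, we find
$$0=\<Ju,x\>=-2\dv u=-2\De f .$$
Hence $f$ is constant and $u=0$.
\end{proof}

\section{Topological classification of type-II stable surfaces}\label{sec4}

\noindent{\bf Proof of Theorem \ref{thm-disk}.}
Suppose that $\Ind(M)=0$ and $b_1\ge1$. Let $V$ be the space given by Proposition \ref{prop-R} in case (i), and by Proposition \ref{prop-S} in case (ii). Then $V\neq\{0\}$ and $Q\le0$ on $V$. Proposition \ref{prop-count} gives $u\in V\setminus\{0\}$ with $Q(u,u)=0$ and $Ju=0$. In case (ii) this contradicts Proposition \ref{prop-S}. In case (i), \eqref{key-R} shows that the harmonic field $u$ vanishes on an arc where $\eta>0$. This contradicts (H3).
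\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-ann}.}

{\bf Step 1.} We show that $M$ is an annulus. Let $V$ be as in Proposition \ref{prop-R}. Stability, \eqref{key-R} and \eqref{nondeg} imply that every $\xi\in V$ has $a=0$ and $\eta|\xi|^2\equiv0$. So $V\subset\cH$, and $V=\cH$ by dimension. As $\cH\ne\{0\}$, (H3) gives $\eta\equiv0$. Thus $q=-\kappa$.

Let $\xi\in\cH\setminus\{0\}$. By Proposition \ref{prop-count}, applied to the line spanned by $\xi$, we have $J\xi=0$, and $D_\mu\xi+\kappa\xi$ is a constant vector $v$ along $\p M$. Clearly $v\in E$. Since $\n\xi$ is symmetric and trace-free, \eqref{tan} with $\alpha=0$ gives $\n_\mu\xi=-\beta'\mu-\kappa\beta\tau$. Hence
\begin{equation}\label{v}
v=-\beta'\mu-\beta\,h(\mu,\tau)\,\nu\quad\hbox{along }\p M .
\end{equation}
In particular $x_v'=0$ and $\p_\mu x_v=-\beta'$. Therefore
$$\int_M|\n x_v|^2=-\int_{\p M}x_v\beta'=\int_{\p M}x_v'\beta=0,$$
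and $v=0$ by \eqref{nondeg}. By \eqref{v} and (H3), $\beta$ is a non-zero constant on each component of $\p M$, and $h(\mu,\tau)\equiv0$.

So the linear map sending $\xi\in\cH$ to the value of $\beta$ at one boundary point is injective. Hence $b_1=1$, and $M$ is an annulus.

\smallskip
{\bf Step 2.} We show that $x$ is rotationally symmetric. Identify $M$ conformally with $[t_1,t_2]\times(\rr/2\pi\mathbb Z)$, so that its metric is $\lambda^2(dt^2+d\sigma^2)$. The space $\cH$ is spanned by the field $\xi=\lambda^{-2}\p_\sigma x$ dual to $d\sigma$. Since $|\xi|=\lambda^{-1}$, Step 1 shows that $\lambda$ is constant on each boundary circle. The Hopf function $h(\p_t,\p_t)-i\,h(\p_t,\p_\sigma)$ is holomorphic and real on $\p M$. So it is a real constant $C$, and $h=C(dt^2-d\sigma^2)$.

If $C=0$, the metric is flat and $\log\lambda$ is harmonic. Being constant on both boundary circles, it depends only on $t$. If $C\ne0$, we apply $\De$ to $\<\xi,\nu\>=0$ and use $\De\nu=-|h|^2\nu$ to get
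$$0=\<J\xi,\nu\>=-2\<\n\xi,h\>=-4C\lambda^{-4}\,\p_\sigma\log\lambda .$$
Here we used $(\n d\sigma)(\p_t,\p_t)=-(\n d\sigma)(\p_\sigma,\p_\sigma)=\p_\sigma\log\lambda$. Again $\lambda$ depends only on $t$.

Thus both fundamental forms are invariant under translations of $\sigma$. By the fundamental theorem of surface theory, these translations are induced by a non-trivial continuous homomorphism from the circle to the orientation-preserving isometries of $\rr^3$. Its image consists of the rotations about an axis. Using also $\<\p_tx,\p_\sigma x\>=0$, we have in suitable coordinates
$$x(t,\sigma)=\big(\rho(t)\cos k\sigma,\ \rho(t)\sin k\sigma,\ z(t)\big)$$
with an integer $k\ge1$ and $\rho=\lambda/k$. So $x$ covers $k$ times a minimal annulus of revolution, which lies in a catenoid or in a plane.

The first coordinate of $\xi$ is $\xi_1=-\lambda^{-1}\sin k\sigma$, and $Q(\xi_1,\xi_1)=0$ by Step 1. The function $\vp=\lambda^{-1}\sin\sigma$ belongs to $\cF$, and
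$$0\le Q(\vp,\vp)=Q(\xi_1,\xi_1)-\pi(k^2-1)\int_{t_1}^{t_2}\lambda^{-2}\,dt .$$
Therefore $k=1$.

\smallskip
{\bf Step 3.} We give the example. Fix $T>0$ with $T\tanh T<1$, and let
$$x(t,\sigma)=(\cosh t\cos\sigma,\ \cosh t\sin\sigma,\ t),\qquad|t|\le T .$$
Let $B$ be a smooth convex body whose boundary contains the two disks $\{x_3=\pm T,\ x_1^2+x_2^2\le4\cosh^2T\}$. Take $\nu=\sech t\,(\cos\sigma,\sin\sigma,-\sinh t)$. Then $\<\nu,\bar N\>=-\tanh T$ on both boundary circles, so $x$ is type-II stationary, with $\eta=0$. On the $j$-th Fourier mode in $\sigma$, the form $Q$ is a positive multiple of
$$Q_j(f)=\int_{-T}^T\big(f_t^2+(j^2-2\sech^2t)f^2\big)dt+\tanh T\,\big(f(T)^2+f(-T)^2\big).$$
If $p>0$ solves $p_{tt}=Up$ on an interval, then
\begin{equation}\label{jacobi}
\int(f_t^2+Uf^2)\,dt=\int p^2\big((f/p)_t\big)^2dt+\Big[\frac{p_t}{p}f^2\Big].
\end{equation}
With $p=\sech t$ this gives $Q_1\ge0$, and hence $Q_j\ge0$ for all $j\ge1$.

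For $j=0$ the constraint is $f(T)+f(-T)=0$, and the even and odd parts of $f$ are $Q_0$-orthogonal. The even part vanishes at $\pm T$, and \eqref{jacobi} with $p=1-t\tanh t$ shows that $Q_0\ge0$ on it. For the odd part, use \eqref{jacobi} on $(0,T]$ with $p=\tanh t$. The boundary term vanishes at $0$ and is non-negative at $T$. Thus $x$ is type-II stable.
\qed

\begin{remark}
Theorem \ref{thm-disk} does not extend to all ambient manifolds of non-negative curvature. In the flat manifold $\rr^2\times(\rr/\pi\mathbb Z)$, let $B$ be the product of the unit disk with the circle, and let $M$ be the product of a diameter with the circle. Then $H^{\p B}=1$ and $Q(\vp,\vp)=\int_M|\n\vp|^2-\int_{\p M}\vp^2$. The non-zero Steklov eigenvalues of $M$ are $1$, $2j\tanh2j$ and $2j\coth2j$ with $j\ge1$. So the annulus $M$ is type-II stable. Our proof breaks down because one coordinate function is not single-valued.
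\end{remark}

\section{Morse index estimates}\label{sec5}

\noindent{\bf Proof of Theorem \ref{thm-index}.}
Suppose that $b_1>d\cdot\Ind(M)$. Then $M$ is not a disk, and the space $V$ of Proposition \ref{prop-R} or \ref{prop-S} satisfies the hypotheses of Proposition \ref{prop-count}. We obtain $u\in V\setminus\{0\}$ with $Q(u,u)=0$ and $Ju=0$. As in the proof of Theorem \ref{thm-disk}, this contradicts \eqref{key-R} and (H3) in case (i), and Proposition \ref{prop-S} in case (ii).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-length}.}
Let $\xi$ be a harmonic field. Since $\eta>0$, we may complete the square in \eqref{id}:
\begin{equation}\label{hill}
Q(\xi,\xi)=\int_{\p M}\Big(\frac{(\alpha')^2}{\eta}-\eta\alpha^2\Big)-\int_{\p M}\eta\Big(\beta-\frac{\alpha'}{\eta}\Big)^2 .
\end{equation}
Put $\ell_j=\int_{\Gamma_j}\eta$ and $n_j=\lceil\ell_j/2\pi\rceil$. Parametrize $\Gamma_j$ by $t\in\rr/\ell_j\mathbb Z$ with $dt=\eta\,ds$. The contribution of $\Gamma_j$ to the first integral in \eqref{hill} is then $\int_0^{\ell_j}(\alpha_t^2-\alpha^2)\,dt$. It is negative definite on the trigonometric polynomials in $2\pi t/\ell_j$ of degree at most $n_j-1$, which form a space of dimension $2n_j-1$.

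Let $W$ be the space of harmonic fields whose conormal component is such a polynomial on each $\Gamma_j$. By (H1) and (H2),
$$\dim W\ge b_1+\sum_{j=1}^r(2n_j-1)-1=2g-2+2\sum_{j=1}^rn_j .$$
The form $Q$ is negative definite on $W$. If $\alpha\not\equiv0$ this follows from \eqref{hill}. If $\alpha\equiv0$ and $\xi\neq0$, then $Q(\xi,\xi)=-\int_{\p M}\eta\beta^2<0$ by (H3).

The subspace $W\cap\cF^3$ has codimension at most $3$ in $W$. Proposition \ref{prop-count} therefore gives $\dim W-3\le3\Ind(M)$, which is the assertion.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor-size}.}
By Theorem \ref{thm-disk}, $g=0$ and $r=1$. Theorem \ref{thm-length} gives $2n_1\le5$. Hence $n_1\le2$, that is, $\int_{\p M}H^{\p B}\le4\pi\sin\theta$. If $H^{\p B}\ge2$, it follows that $|\p M|\le2\pi\sin\theta$. Carleman's inequality $4\pi|M|\le|\p M|^2$ for minimal disks in $\rr^3$ \cite{Ca} then gives $|M|\le\pi\sin^2\theta$. A flat disk meeting the unit sphere at the angle $\theta$ has radius $\sin\theta$, so it gives equality in each case.
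\qed

\end{document}
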